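\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.0in]{geometry}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fn}{\check{\mathfrak{n}}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title[A higher-order refinement of the PRV theorem]{A higher-order refinement of the PRV theorem via the cyclic convolution variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kumar's refinement of the PRV theorem bounds a tensor product multiplicity from below by a number of Weyl group orbits. We show that this number is the constant term of a larger explicit bound, valid for all reductive groups and all dominant weights. Unlike Kumar's, the new bound has the true order of growth along the ray through every PRV triple. We also extend Kumar's bound to any number of tensor factors, under a hypothesis that cannot be dropped. An appendix shows that a condition proposed by Belkale and Kiers does not suffice for the transfer of invariants.
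\end{abstract}
\maketitle

\section{Introduction}

We strengthen the refined Parthasarathy--Ranga Rao--Varadarajan (PRV) theorem in two directions: we enlarge the lower bound, and we allow more than three tensor factors.

Let $\check G$ be a connected complex reductive group and $G$ its Langlands dual, with maximal torus $T$ and Weyl group $W$. Write $\alpha_i$, $\omega_i$ and $\rho$ for the simple roots, fundamental weights and half-sum of positive roots of $G$. A dominant weight $\lambda$ of $\check G$ is a coweight of $G$. Its \emph{labels} are the integers $\pr{\alpha_i}{\lambda}$, and $I(\lambda)$ is the set of $i$ with nonzero label. For dominant $\lambda_1,\dots,\lambda_s$ put
$$
c(\vec\lambda)=\dim\left(V(\lambda_1)\otimes\cdots\otimes V(\lambda_s)\right)^{\check G},\qquad
m(\vec\lambda)=\#\Big(\big\{\vec a\in \textstyle\prod_j W\lambda_j \mid \sum_j a_j=0\big\}/W\Big).
$$
A \emph{PRV triple} is a triple with $m(\vec\lambda)\ge1$. Kumar \cite{Ku1} and Mathieu \cite{Ma} proved that such triples have $c(\vec\lambda)\ge 1$. The following refinement was conjectured by Verma and proved by Kumar \cite{Ku2}; Kiers \cite{Ki} gave a geometric proof.

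\begin{theorem}[Kumar]\label{kumar}
For $s=3$, $c(\vec\lambda)\ge m(\vec\lambda)$.
\end{theorem}

The right side is unchanged by dilating $\vec\lambda$, while the left side usually grows. To recover the growth we attach a module to each corner of the triangle with sides $a_1,a_2,a_3$. Indices $j$ are read modulo $3$.

Call $\vec a=(w_1\lambda_1,w_2\lambda_2,w_3\lambda_3)$ \emph{admissible} if every root of $G$ either vanishes on all three $a_j$ or takes both a positive and a negative value on them. Every triple with sum zero is admissible. The roots vanishing on all $a_j$ define dual Levi subgroups $L\subseteq G$ and $\check L\subseteq \check G$. Define $\check L$-modules
$$
\fn_j=\bigoplus_{\pr{\alpha}{a_j}>0,\ \pr{\alpha}{a_{j+1}}>0}\check{\mathfrak g}_{\alpha^\vee}\qquad(j=1,2,3).
$$
A \emph{splitting} $r$ of $\vec\lambda$ is a choice of nonnegative integers with
$$
r^-_{j,i}+r^+_{j,i}=\pr{\alpha_i}{\lambda_j}-1\qquad (j=1,2,3,\ i\in I(\lambda_j)).
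$$
It is \emph{balanced} if $|r^+_{j,i}-r^-_{j,i}|\le1$ throughout. Let $S_j\subseteq\Sym(\fn_j)$ be the sum of the weight spaces whose weights $\beta$ satisfy
\begin{equation}\label{small}
\pr{w_j\omega_i}{\beta}\le r^+_{j,i}\quad(i\in I(\lambda_j)),\qquad
\pr{w_{j+1}\omega_i}{\beta}\le r^-_{j+1,i}\quad(i\in I(\lambda_{j+1})).
\end{equation}
These inequalities bound coefficients of $\beta$ in two bases of simple roots of $\check G$. They depend only on $\vec a$ and $r$, and $S_j$ is a finite-dimensional $\check L$-module containing the constants.

\begin{theorem}[Higher-order refinement]\label{main}
For all dominant $\lambda_1,\lambda_2,\lambda_3$ and every splitting $r$,
$$
c(\vec\lambda)\ \ge\ M_r(\vec\lambda):=\sum_{\vec a}\dim\Hom_{\check L}\left(\C_{a_1+a_2+a_3},\,S_1\otimes S_2\otimes S_3\right),
$$
where $\vec a$ runs over representatives of the $W$-orbits of admissible triples.
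\end{theorem}

The vectors $1\otimes1\otimes1$ contribute exactly $m(\vec\lambda)$, so Theorem \ref{kumar} is the constant term of Theorem \ref{main}. When $L=T$, the summand counts the ways of writing $a_1+a_2+a_3$ as a sum of roots of $\fn_1,\fn_2,\fn_3$ subject to \eqref{small}. For example, let $\check G=SL_3$ and let all labels equal $N\ge1$. Then $m=2$, whereas a suitable splitting gives $M_r=N+1=c$ (Section \ref{fail}). In general the bound is sharp up to a constant factor on every PRV ray:

\begin{theorem}[Order of growth]\label{growth}
Let $\vec\lambda$ be a PRV triple whose smallest and largest nonzero labels are $d$ and $D$. Choose $\vec a$ with sum zero, and let $e$ be the Krull dimension of $\Sym(\fn_1\oplus\fn_2\oplus\fn_3)^{\check L}$. There is a constant $C$, depending only on $\check G$, such that for balanced $r$
$$
C^{-1}d^{\,e}\ \le\ M_r(\vec\lambda)\ \le\ c(\vec\lambda)\ \le\ C\,D^{e}.
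$$
\end{theorem}

The gain already appears for small weights. Let $b$ be the largest coefficient of a simple root in a root of $\check G$; thus $b=1$ in type $A$ and $b\le 6$ always.

\begin{corollary}\label{double}
If all labels of a PRV triple exceed $2b$, then $c(\vec\lambda)=1$ or $c(\vec\lambda)\ge 2m(\vec\lambda)$.
\end{corollary}

For $s\ge4$ the inequality $c\ge m$ is false in general. Our second extension restores it, and imposes no condition when $s=3$.

\begin{theorem}[Several factors]\label{several}
Let $s\ge 3$, and suppose that all but at most three of the weights $\lambda_1,\dots,\lambda_s$ have every label at least $2$. Then $c(\vec\lambda)\ge m(\vec\lambda)$.
\end{theorem}

Section \ref{fail} shows that ``three'' cannot be replaced by ``four'' here, and that the $-1$ in the definition of a splitting cannot be removed. It also shows that Theorem \ref{main} is not always an equality.

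Following \cite{Ki}, we work with the cyclic convolution variety $\Gr_{G,c(\vec\lambda)}$. It consists of the polygons $(x_1,\dots,x_s)$ in the affine Grassmannian $\Gr_G$ with $x_s=x_0$ the base point and with relative positions $d(x_{j-1},x_j)=\lambda_j$. Its components of the maximal possible dimension $\pr{\rho}{\sum\lambda_j}$ number $c(\vec\lambda)$; see \cite{Ha}. Kiers obtains such components as orbit closures of triangles lying in an apartment. We ask only that one marked point on each side lie in the building of $L$, and we let the corners leave it. The resulting families need not be orbits, so we count their points over $\F_q$. The passage from point counts to multiplicities is that of \cite{KLM,Ha}. The symmetric algebras come from the Gindikin--Karpelevich formula, as in Langlands \cite{La}.

The exact rules of Littelmann \cite{Li} and Berenstein--Zelevinsky \cite{BZ} compute $c(\vec\lambda)$ in any given case; our concern is what can be read off from extremal weights. Montagard, Pasquier and Ressayre \cite{MPR1,MPR2} prove the existence of further components along certain root directions. Kushwaha, Raghavan and Viswanath \cite{KRV} treat PRV components inside Kostant--Kumar modules. Besson, Jeralds and Kiers \cite{BJK} apply the orbit method to root components, and Biswal and Polo \cite{BP} exceed Kumar's bound for certain components of $V(\rho)\otimes V(\rho)$.

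The module $\fn_1\oplus\fn_2\oplus\fn_3$ is dual to the normal space of an orbit in a product of flag varieties. The exponent $e$ in Theorem \ref{growth} is therefore the one expected from invariant theory; what is new is that an explicit lower bound attains it. For $e=0$, compare \cite{DR,Re} and Paradan \cite{Pa}, who expresses multiplicities far along a ray through the symmetric algebra of this normal space.

\section{Proof of the higher-order refinement}

If $\sum\lambda_j$ is not in the coroot lattice of $G$, then $c$, $m$ and $M_r$ vanish. Otherwise they depend only on the root system and the labels. We may therefore assume that $G$ has connected centre and simply connected derived group. Then the $\omega_i$ can be taken to be characters of $T$, and any integers are the labels of some coweight.

In this section $q$ is a large prime, $\cK=\F_q((t))$, $\cO=\F_q[[t]]$, and $G$ is split over $\F_q$. We identify algebraic groups with their $\cK$-points and normalize Haar measures so that the $\cO$-points have volume $1$. For a coweight $a$, let $N_a$ be the unipotent group whose roots are those with $\pr{\alpha}{a}>0$.

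Let $\cB$ be the extended building of $G$, with standard apartment $A=X_*(T)\otimes\mathbb R$. Our convention is that $t^\mu$ translates $A$ by $\mu$, and that the root element $u_\alpha(\xi)$ fixes $z\in A$ exactly when $\val\xi\ge\pr{\alpha}{z}$. Thus $\Gr_G=G\cdot 0$. Write $H_\Omega$ for the pointwise stabilizer of $\Omega$ in a group $H$. For finite nonempty $\Omega\subset A$ we use the following facts; see \cite[\S\S6.4, 7.1, 7.4]{BT1} and \cite[\S4.6]{BT2}.
\begin{enumerate}
\item[(B1)] $G_\Omega$ is generated by $T(\cO)$ and the $(U_\alpha)_\Omega$. If $U$ is the unipotent group of a closed subset of a positive system, then $U_\Omega$ is the product of its subgroups $(U_\alpha)_\Omega$, in any order.
\item[(B2)] Let $MN$ and $MN^-$ be opposite parabolics with $T\subseteq M$. If every root of $N$ takes a non-integral value on $\Omega$, then $G_\Omega=N^-_\Omega M_\Omega N_\Omega$, and $N_\Omega,N_\Omega^-$ lie in a normal pro-$q$ subgroup of $G_\Omega$.
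\item[(B3)] If $g\Omega\subset A$, then $g\in N_G(T)\,G_\Omega$.
\end{enumerate}
For a Levi subgroup $L\supseteq T$, the building of $L$ is $\cB_L=L\cdot A$, and any two of its points lie in an $L$-translate of $A$. So we may apply these facts to two points of $\cB_L$ and to subgroups normalized by $L$. A real coweight $\zeta$ central in $L$ gives a translation $y\mapsto y+\zeta$ of $\cB_L$ commuting with $L$. A character $\chi$ of $L$ gives a function on $\cB_L$, namely $\pr{\chi}{\ell z}=\val\chi(\ell)+\pr{\chi}{z}$ for $\ell\in L$, $z\in A$.

Fix a Borel subgroup $TU_L$ of $L$, with half-sum of roots $\rho_L$. The Satake transform of an $L$-invariant function $F$ on $\Gr_L\times\Gr_L$ is
$$
\hat F=\sum_\mu q^{-\pr{\rho_L}{\mu}}e^\mu\sum_{y\in U_Lt^\mu\cdot0}F(0,y).
$$
On functions with $F(0,\cdot)$ finitely supported it turns convolution into multiplication. It sends the indicator function of relative position $\mu$ to $q^{\pr{\rho_L}{\mu}}P_\mu(q^{-1})$. Here $P_\mu(x)\in\chi_\mu+\sum_{\nu<\mu}x\mathbb Z[x]\chi_\nu$, and the $\chi_\nu$ are the irreducible characters of $\check L$; see \cite{Mac,Gr}. The coefficient of $P_0=1$ gives the following.
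\begin{enumerate}
\item[(S)] Let $F_1,F_2,F_3$ be such functions, depending on $q$. Suppose the $\hat F_j$ are supported in a fixed finite set and converge, as $q\to\infty$, to the characters of $\check L$-modules $E_j$. Then
$$
(F_1*F_2*F_3)(0,0)\longrightarrow\dim(E_1\otimes E_2\otimes E_3)^{\check L}.
$$
\end{enumerate}
In particular, taking $L=G$,
\begin{equation}\label{limit}
q^{-\pr{\rho}{\sum\lambda_j}}\,\big|\Gr_{G,c(\vec\lambda)}(\F_q)\big|\longrightarrow c(\vec\lambda).
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
{\bf Step 1} We mark a point on each side of a triangle, and construct triangles with prescribed marks.

Fix an irrational $\epsilon>0$ whose product with every label is less than $1$. Let $\kappa_j$ be a coweight with labels $r^-_{j,i}$ for $i\in I(\lambda_j)$ and $0$ otherwise, and put $\theta_j=\kappa_j+\epsilon\lambda_j$. The labels of $\theta_j$ and $\lambda_j-\theta_j$ vanish outside $I(\lambda_j)$, and
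\begin{equation}\label{labels}
\pr{\alpha_i}{\theta_j}>r^-_{j,i},\qquad\pr{\alpha_i}{\lambda_j-\theta_j}>r^+_{j,i}\qquad(i\in I(\lambda_j)).
\end{equation}
By (B1), the stabilizer of $(0,\lambda_j)$ fixes $\theta_j$. We may therefore define the \emph{mark} of the pair $g(0,\lambda_j)$ to be $g\theta_j$. This gives a $G$-equivariant map $\pi$ from the set of all triangles $(x_1,x_2,x_3)\in\Gr_G^3$ with $d(x_{j-1},x_j)=\lambda_j$ to $\cB^3$. By the orbit-stabilizer theorem,
\begin{equation}\label{mass}
\big|\Gr_{G,c(\vec\lambda)}(\F_q)\big|=\sum_{\vec x\bmod G}\frac1{\vol G_{\vec x}}=\sum_{\vec p\bmod G}\frac{|\pi^{-1}(\vec p\,)|}{\vol G_{\vec p}}.
\end{equation}

Let $\vec a$ be admissible and $\vec y\in\Gr_L^3$. Define
$$
p_j=y_j+w_j\theta_j,\qquad
\cC_j=(N_{a_j})_{p_j}\cdot(y_j+a_j)\ \cap\ (N_{-a_{j+1}})_{p_{j+1}}\cdot y_{j+1}.
$$
If $y_j\in A$, then $p_j\in X_*(T)+\epsilon a_j$, so a root is integral at $p_j$ only if it vanishes on $a_j$. By admissibility, a root vanishing on two of the $a_j$ is a root of $L$. Hence (B2) applies to $\{p_j\}$ with $M$ the centralizer of $a_j$, and to $\{p_j,p_{j+1}\}$ with $M=L$.

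{\bf Claim} $\cC_1\times\cC_2\times\cC_3\subseteq\pi^{-1}(\vec p\,)$.

{\bf Proof} Write $x_{j-1}=\bar ny_j$ and $x_j=n(y_j+a_j)$, with $\bar n\in(N_{-a_j})_{p_j}$ and $n\in(N_{a_j})_{p_j}$. By (B2), $\bar n^{-1}n=n'h\bar n'$ with $n'\in(N_{a_j})_{p_j}$, $h\in M_{p_j}$ and $\bar n'\in(N_{-a_j})_{p_j}$. Now $n'$ fixes $y_j$, while $h$ and $\bar n'$ fix $y_j+a_j$. So $\bar nn'$ carries $(y_j,y_j+a_j)$ to $(x_{j-1},x_j)$. It also fixes $p_j$, which is the mark of the former pair.

\medskip
{\bf Step 2} We show that inequivalent data give different terms of \eqref{mass}.

{\bf Claim} If the marks of $(\vec a,\vec y\,)$ and $(\vec a',\vec y\,')$ satisfy $g\vec p=\vec p\,'$, then $\vec a'\in W\vec a$. If moreover $\vec a'=\vec a$, then $\vec y\,'\in L\vec y$.

{\bf Proof} Acting by $L$ and by the Levi subgroup $L'$ of $\vec a'$, we may assume $y_1,y_2,y_1',y_2'\in A$. By (B3), $g=\dot wh$ with $h\in G_{p_1,p_2}$ and $\dot w\in N_G(T)$. Let $w\in W$ be the image of $\dot w$. Since $\epsilon$ is irrational, $wa_1=a_1'$ and $wa_2=a_2'$. Hence $\dot wL\dot w^{-1}=L'$, and $hp_3=\dot w^{-1}p_3'$ lies in $\cB_L$.

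By (B2), $h=k\ell$ with $\ell\in L_{p_1,p_2}$ and $k$ in a normal pro-$q$ subgroup $R$ of $G_{p_1,p_2}$. The group $Z=Z(L)^\circ(\F_q)$ has order prime to $q$, normalizes $R$ and fixes $\cB_L$ pointwise. Thus $\ell p_3$ and $k\ell p_3$ are $Z$-fixed points in one $R$-orbit. By coprimality $H^1(Z,R_{\ell p_3})$ is trivial, so we can change $k$, without changing $k\ell p_3$, to an element of $R$ commuting with $Z$. For large $q$ the centralizer of $Z$ is $L$. We may therefore assume $h\in L$.

Now pair $\dot whp_3=p_3'$ with the characters of $L'$ and compare coefficients of $\epsilon$. This gives $wa_3=a_3'$, because both are central in $L'$. If $\vec a'=\vec a$, then $w$ fixes $\vec a$, so $\dot wh\in L$ and $\dot wh\vec y=\vec y\,'$.

\medskip
{\bf Step 3} Let $V_j$ be the unipotent group whose roots are those with $\pr{\alpha}{a_j}>0\ge\pr{\alpha}{a_{j+1}}$. We claim that
\begin{equation}\label{stab}
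\vol G_{\vec p}\ \le\ \vol L_{\vec y}\cdot\prod_j\vol\,(V_j)_{p_j,p_{j+1}}.
\end{equation}
Sort the roots outside $L$ by their triple of signs $\delta$ on $a_1,a_2,a_3$. Each $\delta$ gives a unipotent group $U^\delta$ normalized by $L$. The lexicographically positive and negative $\delta$ make up the unipotent radicals of opposite parabolics with Levi subgroup $L$. An element of the associated big cell is uniquely a product $\prod_{\delta<0}u_\delta\cdot\ell\cdot\prod_{\delta>0}u_\delta$, in a fixed order.

By (B1) and (B2), an element of $G_{p_j,p_{j+1}}$ lies in this cell, and each of its factors fixes $p_j$ and $p_{j+1}$. By uniqueness, each factor of an element of $G_{\vec p}$ fixes $\vec p$. Also $L_{\vec p}=L_{\vec y}$. The product formula for Haar measure on the big cell, whose $\cO$-points have volume at most $1$, now gives
$$
\vol G_{\vec p}\le\vol L_{\vec y}\cdot\prod_\delta\vol U^\delta_{\vec p}.
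$$
By admissibility each $\delta$ has a positive and a negative entry. So there is exactly one $j$ with $\delta_j>0\ge\delta_{j+1}$. Bounding $\vol U^\delta_{\vec p}$ by $\vol U^\delta_{p_j,p_{j+1}}$ for that $j$ proves \eqref{stab}.

\medskip
{\bf Step 4} The inequalities \eqref{small} enter through the following bound on poles. In it, $\{\alpha_i\}$ may be any base of the root system, with dual weights $\omega_i$.

{\bf Claim} Let $a$ be a dominant coweight central in $L$, and let $\zeta$ be a dominant real coweight whose labels vanish outside $I(a)$. Let $y,y'\in\Gr_L$ satisfy
$$
\pr{\omega_i}{y}-\pr{\omega_i}{y'}\le\pr{\alpha_i}{\zeta}\qquad(i\in I(a)).
$$
Suppose $hny=y'$, where $n\in N_a$ and $h$ lies in the group generated by the $U_\alpha$ with $\pr{\alpha}{a}\le0$. Then $n$ fixes $y-\zeta$.

{\bf Proof} Acting by $L$, assume $y=0$, and write $y'=\ell\cdot0$ with $\ell\in L$. Then $\ell^{-1}hn\in G(\cO)$. Write $n=\prod u_\alpha(\xi_\alpha)$. We prove $\val\xi_\alpha\ge-\pr{\alpha}{\zeta}$ by induction on the height of $\alpha$.

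Choose $i\in I(a)$ with $\alpha_i$ in the support of $\alpha$. Let $v$ be a highest weight vector in the Weyl module of weight $\omega_i$ over $\F_q$, and let $\phi$ be the linear form giving the coefficient of $v$. Then $\phi\circ h=\phi$ and $\phi\circ\ell=\omega_i(\ell)\phi$. Therefore $\phi\circ n=\omega_i(\ell)\,\phi\circ(\ell^{-1}hn)$, and for a Chevalley generator $e_{-\alpha}$,
$$
\val\phi(ne_{-\alpha}v)\ \ge\ \pr{\omega_i}{y'}\ \ge\ -\pr{\alpha_i}{\zeta}\ \ge\ -\pr{\alpha}{\zeta}.
$$
On the other hand, $\phi(ne_{-\alpha}v)$ is $\pm\pr{\omega_i}{\alpha^\vee}\xi_\alpha$ plus an $\F_q$-linear combination of products $\xi_{\gamma_1}\cdots\xi_{\gamma_k}$ with $k\ge2$ and $\gamma_1+\dots+\gamma_k=\alpha$. These products have valuation at least $-\pr{\alpha}{\zeta}$ by induction. Since $1\le\pr{\omega_i}{\alpha^\vee}\le6<q$, the claim follows.

\medskip
{\bf Step 5} We estimate $|\cC_j|$. Fix $j$ and abbreviate
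$$
a=a_j,\quad a'=a_{j+1},\quad y=y_j+a_j,\quad y'=y_{j+1},\quad p=p_j,\quad p'=p_{j+1}.
$$
The weights paired with $\beta$ in \eqref{small} are characters $\chi$ of $L$. Call $(y_j,y_{j+1})$ \emph{close} if \eqref{small} holds with each $\pr{\chi}{\beta}$ replaced by $\pr{\chi}{y}-\pr{\chi}{y'}$.

Let $U^{++},U^{+0},U^{+-},\dots$ be the unipotent groups whose roots have the indicated signs on $(a,a')$. Put $N'=U^{+0}N_{-a'}$ and
$$
J(y,y')=\vol\{u\in U^{++}\mid uy\in N'y'\}.
$$

{\bf Claim} If $(y_j,y_{j+1})$ is close, then
\begin{equation}\label{corner}
|\cC_j|\ \ge\ \vol\,(V_j)_{p,p'}\cdot\frac{J(y,y')}{\vol\,(N_a)_y}.
\end{equation}

{\bf Proof} Suppose first that $ny=n'y'$ with $n\in U^{+0}U^{++}$ and $n'\in N_{-a'}$. We show that this point lies in $\cC_j$, by applying Step 4 twice. Both times its hypothesis follows from closeness and \eqref{labels}.

Apply it to $n^{-1}n'y'=y$, with the coweight $-a'$, the base $\{-w_{j+1}\alpha_i\}$, the weights $-w_{j+1}\omega_i$, and $\zeta=-w_{j+1}\theta_{j+1}$. This shows that $n'$ fixes $p'$. Next write $n'=u_1u_2$ with $u_1\in U^{+-}$ and $u_2\in U^{0-}U^{--}$. Apply Step 4 to $u_2^{-1}(u_1^{-1}n)y=y'$, with the coweight $a$, the base $\{w_j\alpha_i\}$, and $\zeta=w_j(\lambda_j-\theta_j)$. This shows that $u_1^{-1}n$ fixes $p$, and so does $n$ by (B1). Hence $ny\in\cC_j$.

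Now $|\cC_j|\cdot\vol\,(N_a)_y$ is the volume of the set of $g\in N_a=U^{+-}U^{+0}U^{++}$ with $gy\in\cC_j$. Let $u\in U^{++}$ satisfy $uy\in N'y'$. The set of $u_0\in U^{+0}$ with $u_0uy\in N_{-a'}y'$ is nonempty. Since $U^{+0}$ normalizes $N_{-a'}$, this set is stable under left multiplication by $U^{+0}_{y'}=U^{+0}_{p'}$. For each such $u_0$ we have just seen that $u_0uy\in\cC_j$. Finally, $\cC_j$ is stable under $U^{+-}_{p,p'}$. The volume in question is therefore at least $\vol U^{+-}_{p,p'}\cdot\vol U^{+0}_{p,p'}\cdot J(y,y')$. As $V_j=U^{+-}U^{+0}$, this is \eqref{corner}.

\medskip
{\bf Step 6} It remains to sum these estimates. Let $\sigma_j$ be half the sum of the roots with $\pr{\alpha}{a_j}>0$ or $\pr{\alpha}{a_j}=0<\pr{\alpha}{a_{j+1}}$. Then $2\sigma_j$ is a character of $L$, and $\pr{\sigma_j}{a_j}=\pr{\rho}{\lambda_j}$.

By admissibility, a root vanishing on $a_{j+1}$ is positive on $a_j$ exactly when it is negative on $a_{j+2}$. So the half-sum of the roots of $N'$ is $-\sigma_{j+1}$, and the sum of the roots of $V_j$ is $\sigma_j-\sigma_{j+1}$. For arbitrary $y,y'\in\Gr_L$ put
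$$
f_j(y,y')=q^{\pr{\sigma_{j+1}}{y'}-\pr{\sigma_j}{y}}\,\frac{J(y,y')}{\vol\,(N_a)_y}.
$$
This function is $L$-invariant, because acting by $\ell\in L$ multiplies the fraction by $q^{\pr{\sigma_j-\sigma_{j+1}}{\ell\cdot0}}$.

We recall the Gindikin--Karpelevich formula \cite{La}, \cite[Theorem 3.1]{Ca}. Let $TU_1$ and $TU_2$ be Borel subgroups, and let $\rho_1$ be the half-sum of the roots of $U_1$. Let $U_\Sigma$ be the unipotent group of the set $\Sigma$ of roots of $U_2$ that are not roots of $U_1$. Then, as power series in the $e^{-\alpha^\vee}$,
$$
\sum_\mu q^{-\pr{\rho_1}{\mu}}\vol\left(U_\Sigma\cap U_1t^\mu G(\cO)\right)e^\mu=\prod_{\alpha\in\Sigma}\frac{1-q^{-1}e^{-\alpha^\vee}}{1-e^{-\alpha^\vee}}.
$$
Take $U_1=U_LN'$ and $U_2=U_LU^{0-}N_a$. Then $U_\Sigma=U^{++}$, and the left side is $\hat f_j$. As $q\to\infty$, the right side tends coefficientwise to the character of $\Sym(\fn_j^{\,*})$.

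Let $F_j(y_j,y_{j+1})$ equal $f_j(y_j+a_j,y_{j+1})$ on close pairs and $0$ on all others. Then $\hat F_j$ is $e^{a_j}$ times the part of $\hat f_j$ involving the $e^{-\beta}$ with $\beta$ satisfying \eqref{small}. This is a finite sum. Since $F_j\ge0$, it follows that $F_j(0,\cdot)$ has finite support. Moreover $\hat F_j$ tends to the character of $\C_{a_j}\otimes S_j^*$.

If all three pairs $(y_j,y_{j+1})$ are close, then Step 1, \eqref{stab} and \eqref{corner} give
$$
\frac{|\pi^{-1}(\vec p\,)|}{\vol G_{\vec p}}
\ \ge\ \frac1{\vol L_{\vec y}}\prod_jq^{\pr{\sigma_j}{y_j+a_j}-\pr{\sigma_{j+1}}{y_{j+1}}}F_j(y_j,y_{j+1})
\ =\ \frac{q^{\pr{\rho}{\sum\lambda_j}}}{\vol L_{\vec y}}\prod_jF_j(y_j,y_{j+1}).
$$
Otherwise the right side is zero. Sum over $\vec a$ modulo $W$ and over $\vec y$ modulo $L$. By Step 2, \eqref{mass} and the orbit-stabilizer theorem for $L$,
$$
\big|\Gr_{G,c(\vec\lambda)}(\F_q)\big|\ \ge\ q^{\pr{\rho}{\sum\lambda_j}}\sum_{\vec a}(F_1*F_2*F_3)(0,0).
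$$
Letting $q\to\infty$ and using (S) and \eqref{limit}, we obtain $c(\vec\lambda)\ge M_r(\vec\lambda)$.
\end{proof}

\section{Proof of the growth estimate}

\begin{proof}[Proof of Theorem \ref{growth}]
Let $\mathcal R=\Sym(\fn_1\oplus\fn_2\oplus\fn_3)^{\check L}$, and let $H(k)$ be the dimension of its part of degree at most $k$. The graded algebra $\mathcal R$ is finitely generated, and only finitely many such algebras arise from $\check G$. So $H(k)/(k+1)^e$ lies between two positive constants depending only on $\check G$.

For balanced $r$, each $S_j$ contains all elements of degree at most $k=\lfloor(d-1)/(2b)\rfloor$. Hence $M_r(\vec\lambda)\ge H(k)$, which gives the first inequality. The second is Theorem \ref{main}.

For the third, let $v_j\in V(\lambda_j)$ be a vector of extremal weight $a_j$, and let $X_j=\check G[v_j]\subseteq\mathbb P(V(\lambda_j))$. Let $\fn_j^-\simeq\fn_j^{\,*}$ be the sum of the root spaces opposite to those of $\fn_j$. Consider
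$$
\check G\times\fn_1^-\times\fn_2^-\times\fn_3^-\to X_1\times X_2\times X_3,\qquad(g,\xi_1,\xi_2,\xi_3)\mapsto\big(g\exp(\xi_j)[v_j]\big)_j.
$$
The weight $\alpha^\vee$ occurs in the tangent space of $X_j$ at $[v_j]$ exactly when $\pr{\alpha}{a_j}<0$, which happens for at most two $j$. The group $\check G$ supplies the diagonal tangent vector of that weight. If it happens for both $j$ and $j+1$, then $\fn_j^-$ supplies a second, independent one. So the differential at $(1,0,0,0)$ is surjective, and the map is dominant.

An invariant trilinear form $\psi$ is therefore determined by the polynomial
$$
\psi\big(\exp(\xi_1)v_1,\exp(\xi_2)v_2,\exp(\xi_3)v_3\big).
$$
This polynomial lies in $\mathcal R$ because $\sum a_j=0$, and its degree in $\xi_j$ is at most $\pr{2\rho}{\lambda_j}$. Thus
\begin{equation}\label{upper}
c(\vec\lambda)\le H\big(\pr{2\rho}{\lambda_1+\lambda_2+\lambda_3}\big),
\end{equation}
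and the third inequality follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{double}]
Take $r$ balanced, so that all $r^\pm_{j,i}\ge b$, and let $\vec a$ have sum zero. The weights are regular, so $L=T$, and the set $\Psi$ of roots of $\fn_1\oplus\fn_2\oplus\fn_3$ contains exactly one of each pair $\pm\alpha^\vee$. If $\Psi$ is closed, it is a positive system. Then $\mathcal R=\C$, and $c(\vec\lambda)=1$ by \eqref{upper}.

Otherwise $\Psi$ contains three roots with sum zero. The roots of $\fn_{j-1}\oplus\fn_j$ lie in one positive system, so each $\fn_j$ contains exactly one of the three. The tensor product of the three root vectors is a nonconstant vector of weight zero in $S_1\otimes S_2\otimes S_3$. Hence, if $c(\vec\lambda)\ne1$, each of the $m(\vec\lambda)$ orbits contributes at least $2$ to $M_r(\vec\lambda)$.
\end{proof}

\section{Proof for several factors}

We return to the complex numbers, and write $[a]$ for the point of $\Gr_G$ given by $t^a$ and $\bar a$ for the dominant conjugate of $a$. We use two results of Kiers \cite[\S\S2--4]{Ki}, valid for arbitrary coweights.
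\begin{enumerate}
\item[(K1)] The stabilizer of $([0],[a+a'])$ is connected, and its orbit through $[a]$ has dimension $\pr{\rho}{\bar a+\bar a'-\overline{a+a'}}$.
\item[(K2)] The $G(\C((t)))$-orbit of $([0],[a],[a+a'])$ determines the $W$-orbit of the pair $(a,a')$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{several}]
Reorder the weights so that $\lambda_2,\dots,\lambda_{s-2}$ have all labels at least $2$. For these $j$ write $\lambda_j=\lambda_j^-+\lambda_j^+$ with both summands dominant and regular.

Let $\vec a=(w_j\lambda_j)_j$ have sum zero, and put $z_j=a_1+\dots+a_j$. Put $p_1=0$, $p_{s-1}=z_{s-1}$, and $p_j=z_{j-1}+w_j\lambda_j^-$ for $2\le j\le s-2$. Triangulate the polygon with vertices $p_1,z_1,p_2,z_2,\dots,z_{s-2},p_{s-1}$ by the triangles
$$
(p_j,z_j,p_{j+1})\quad(1\le j\le s-2),\qquad(p_1,p_j,p_{j+1})\quad(2\le j\le s-2).
$$
Regard it as a model polygon in $\Gr_G$. Let $O(\vec a)$ be the variety of polygons in $\Gr_G$, with first vertex $[0]$, in which each of these triangles is a translate of the corresponding triangle of the model.

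Define the perimeter of a polygon as the sum of $\pr{\rho}{\mu}$ over its side lengths $\mu$. We build $O(\vec a)$ by starting from one edge at the first vertex, regarded as a $2$-gon, and attaching one triangle at a time. At the start the variety is irreducible of dimension equal to the perimeter. By (K1), each attachment is a fibration whose fibres are irreducible of dimension equal to the change in perimeter. So $O(\vec a)$ is irreducible of dimension $\pr{\rho}{\sum\lambda_j}$.

The endpoints of the subdivided $j$-th side have relative position at most $\lambda_j$. Equality for all $j$ is an open condition, and the model satisfies it. When equality holds, the endpoints determine the intermediate vertex. Forgetting $p_2,\dots,p_{s-2}$ therefore maps a dense open subset of $O(\vec a)$ injectively into $\Gr_{G,c(\vec\lambda)}$. The closure of the image is a component of top dimension.

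Suppose that $\vec a$ and $\vec a'$ give the same component. The two images are dense constructible subsets of it, so they meet. Since the intermediate vertices are determined, $O(\vec a)$ meets $O(\vec a')$. By (K2), for $1\le j\le s-2$ there is $u_j\in W$ carrying $(z_j-p_j,\,p_{j+1}-z_j)$ to the corresponding pair for $\vec a'$.

For $2\le j\le s-2$, the regularity of $\lambda_j^\pm$ shows that both $u_{j-1}$ and $u_j$ carry the chamber of $a_j$ to that of $a_j'$. Hence all the $u_j$ equal one element $u$, and $ua_j=a_j'$ for $j\le s-1$. Both tuples have sum zero, so $ua_s=a_s'$ as well. We have thus found $m(\vec\lambda)$ distinct components of top dimension.
\end{proof}

\section{Stronger statements fail}\label{fail}

First, Theorem \ref{main} can be an equality with $c/m$ arbitrarily large. Let $\check G=SL_3$ and let all labels equal $N\ge1$, so that $c=N+1$. There are two orbits of triples with sum zero, namely those of
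$$
N(1,0,-1),\quad N(0,-1,1),\quad N(-1,1,0)
$$
and of the triple with the last two entries exchanged. For the first, $\fn_j$ is a single root space, and its root is the first simple root for the chamber of $a_j$ and the second for that of $a_{j+1}$. The three roots have sum zero. For the other triple the two simple roots exchange roles. Choose $r^+_{j,1}=r^-_{j,2}=k$ and $r^-_{j,1}=r^+_{j,2}=N-1-k$, where $0\le k<N$. The two orbits then contribute $k+1$ and $N-k$, so $M_r=N+1$.

The truncation cannot be relaxed, even at a single label. Let $\check G=SL_2$ with labels $(2,2,2)$, so that $c=1$. The admissible orbit with $a_j=a_{j+1}$ contributes $1$ as soon as $r_j^+\ge1$ and $r_{j+1}^-\ge1$. Allowing $r_2^-+r_2^+=2$ would give the false bound $c\ge2$.

Theorem \ref{main} is not an identity, even for PRV triples. For three copies of the $27$-dimensional representation of $G_2$ we have $c=2$. The admissible triples are twice the triples of short roots that have sum zero or are permutations of $(\gamma,\gamma,-\gamma)$. Every splitting has $r^-_j+r^+_j=1$, only the constant term survives, and $M_r=1$.

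In Theorem \ref{several}, four exceptional weights cannot be allowed: four copies of the standard representation of $SL_2$ have $c=2$ and $m=3$. Nor is it enough that the \emph{nonzero} labels be at least some $N$ independent of the group. Take $\check G=SL_n$ and $2n$ copies of $\Sym^N\C^n$. Then $m=(2n-1)!!$, the number of perfect matchings of the factors. On the other hand, $c$ counts semistandard tableaux with $n$ rows and $2N$ columns in which each of $2n$ letters occurs $N$ times. Such a tableau is determined by the columns containing each letter. So $c\le\binom{2N}{N}^{2n}$, which is less than $m$ for large $n$.

\section*{Appendix: The transfer question}

Let $H\subseteq G$ be reductive groups. A dominant coweight $\lambda$ of $H$ has a $G$-dominant conjugate $\lambda'$. Belkale and Kiers \cite[Appendix]{Ki} ask when $H^\vee$-invariants for $\vec\lambda$ force $G^\vee$-invariants for $\vec\lambda'$; the PRV theorem is the case of a maximal torus. They suggest that it may suffice for the centre of $[H,H]$ to map into the centre of $G$. It does not.

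\medskip
\noindent{\bf Theorem.} {\itshape Let $H=Sp_4\times SO_3$ act on $\C^4\otimes\C^3$, giving an embedding in $G=Sp_{12}$. Then $Z(H)=Z(G)$, but invariants do not always transfer.}

\begin{proof}
We use the following observation. If partitions $\mu_1,\mu_2,\mu_3$ have odd total size and at most $2n$ nonzero parts altogether, then the corresponding tensor product of $SO_{2n+1}$-modules has no invariants. Indeed, it embeds in a sum of Schur modules $\mathbb S_\tau(\C^{2n+1})$ with $|\tau|$ odd and $\tau_{2n+1}=0$. A Schur module has an $SO_{2n+1}$-invariant only if all $2n+1$ parts have the same parity, which is impossible here.

Now $H^\vee=SO_5\times SL_2$. Take $\lambda_1=\lambda_2=((1,1),1)$ and $\lambda_3=((1,0),0)$. The representations are $\Lambda^2\C^5\otimes\C^2$, twice, and $\C^5$. The determinants on $\C^5$ and $\C^2$ give an invariant. Computing weights on $\C^4\otimes\C^3$, we find
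$$
\lambda_1'=\lambda_2'=(2,2,1,1,0,0),\qquad\lambda_3'=(1,1,1,0,0,0).
$$
These have total size $15$ and $11$ nonzero parts, so there is no invariant for $G^\vee=SO_{13}$.
\end{proof}

Dividing $H$ and $G$ by their common centre gives a counterexample in which both groups are adjoint.

\end{document}
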